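# A short proof of the optimal comparison of $p$-norms of Dirichlet polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Pérez determined how large $\|D\|_q/\|D\|_p$ can be for a Dirichlet polynomial $D$ of length $x$. We give a short, self-contained proof of their theorem, with the same error term. The upper bound follows the elementary proof of the divisor bound and uses no information on the distribution of primes. The lower bound is a count of permutations. We also give a short proof of Weissler's inequality, on which the upper bound rests. A separate last section finds the second term of the asymptotic formula, which shows that the error term of Defant and Pérez cannot be improved.

## 1. Introduction

For a Dirichlet polynomial $D(s)=\sum_{n\le x}a_nn^{-s}$ and $0<p<\infty$, put
$$\|D\|_p=\lim_{T\to\infty}\Big(\frac1{2T}\int_{-T}^T|D(it)|^p\,dt\Big)^{1/p}.$$
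Fix $0<p<q<\infty$, and let $\mho(q,p,x)$ be the supremum of $\|D\|_q/\|D\|_p$ over all such $D\ne0$. Throughout, $x$ is large, implied constants depend only on $p$ and $q$, the letter $\ell$ denotes a prime, and
$$A=\log\sqrt{q/p},\qquad L=\log x,\qquad L_2=\log L,\qquad L_3=\log L_2 .$$

**Theorem 1** (Defant and Pérez [4], for $p\ge1$). *For $0<p<q<\infty$,*
$$\mho(q,p,x)=\exp\Big(\frac{L}{L_2}\Big(A+O\Big(\frac{L_3}{L_2}\Big)\Big)\Big).$$

### Previous work

To my knowledge, this is the best estimate in the literature and [4] contains its only proof. Later work such as [9] quotes it from there. The upper bound for $(p,q)=(1,2)$ also follows from Helson's inequality and Wigert's divisor bound, as noted in [4].

A related result of Bayart [2] is that the translation $D(s)\mapsto D(s+\sigma)$ is bounded from $\mathcal H_p$ to $\mathcal H_q$ for each $\sigma>0$. Defant, Pérez and Sevilla-Peris [5, Proposition 2.4 and Theorem 2.5] bounded its norm by a finite Euler product; see also [6, Section 2].

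### What is new

The main contribution is a simpler proof of Theorem 1, given in Sections 2–4. Undoing a translation by $\sigma$ costs at most a factor $x^\sigma$. Combined with a crude Euler product bound, this already gives the sharp constant and the full error term. The table compares the two proofs.

| | Proof in [4] (arXiv version) | Proof here |
|---|---|---|
| Upper bound | Konyagin–Queffélec decomposition, homogenization, de Bruijn's theorem on smooth numbers | One translation, and the fact that there are at most $y$ primes up to $y$ |
| Lower bound | Sharp Khintchine–Steinhaus inequality of König and Kwapień, multinomial estimates with Stirling's formula, Dusart's bound for $\pi(y)$ | A count of permutations, Chebyshev's bound for $\pi(y)$ |
| Hypercontractivity | Quoted from Weissler and Bayart | Proved from Jensen's inequality, subharmonicity and Green's formula |

The proof covers $0<p<1$ at no extra cost. It also leads to the following refinement, which appears to be new. It is proved in Section 5 and is not needed for Theorem 1.

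**Theorem 2.** *For $0<p<q<\infty$,*
$$\log\mho(q,p,x)=\frac{L}{L_2}\Big(A-A\,\frac{L_3}{L_2}+O\Big(\frac1{L_2}\Big)\Big).$$

Several ingredients are borrowed. The product bound (3) is essentially that of [2, 5], and the choice of $\sigma$ imitates the classical proof of Wigert's bound [8, Theorem 317]. The test polynomials in Section 3 are those of [4]. The entropy decay used in Section 4 is known (see [10], and [11] for a much more general setting), and our proof of it is in the spirit of Bakry and Émery [1]. The link between entropy decay and norm inequalities for exponentials appears in [3], and the use of log-subharmonicity in hypercontractivity appears in [7]. Everything we use from these sources is proved below.

### Background

Besides textbook analysis we use two classical facts. The first is Chebyshev's estimate $\pi(y)\asymp y/\log y$ for $y\ge2$ [8, Theorem 7].

The second is Bohr's correspondence. Let $\ell_1,\dots,\ell_d$ be the primes up to $x$. For $n=\prod_j\ell_j^{\alpha_j}$ write $z^{\alpha(n)}=\prod_jz_j^{\alpha_j}$. By the Kronecker–Weyl equidistribution theorem,
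$$\|D\|_p=\|F\|_{L^p(\mathbb T^d)},\qquad\text{where } F(z)=\sum_{n\le x}a_nz^{\alpha(n)} .$$
All integrals over tori are taken with respect to Haar probability measure.

## 2. The upper bound

For a polynomial $f$ in one variable and $0<r<1$, write $f_r(z)=f(rz)$. Let $C(r)$ be the least constant such that $\|f_r\|_{L^q(\mathbb T)}\le C(r)\|f\|_{L^p(\mathbb T)}$ for all $f$. Since $|f|^p$ is subharmonic and the Poisson kernel is at most $2/(1-r)$,
$$C(r)\le\Big(\frac2{1-r}\Big)^{1/p}.\tag{1}$$
Weissler's inequality [10], which we prove in Section 4, says that
$$C(r)\le1\qquad\text{for } r\le\sqrt{p/q}.\tag{2}$$

**Proposition.** *For every $\sigma>0$,*
$$\mho(q,p,x)\le x^\sigma\prod_{\ell\le x}C(\ell^{-\sigma}).$$

*Proof.* Let $D_\sigma(s)=D(s+\sigma)$, and consider
$$M(s)=\int_{\mathbb T^d}\Big|\sum_{n\le x}a_n(n/x)^sz^{\alpha(n)}\Big|^q\,dz .$$
This function is continuous and subharmonic on $\mathbb C$. By rotation invariance it depends only on $\operatorname{Re}s$, so it is convex on $\mathbb R$. It is bounded on $[0,\infty)$, and therefore nonincreasing on $\mathbb R$. The inequality $M(0)\le M(-\sigma)$ is the Bernstein-type estimate
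$$\|D\|_q\le x^\sigma\|D_\sigma\|_q .$$

Now $D_\sigma$ corresponds to $F(r_1z_1,\dots,r_dz_d)$ with $r_j=\ell_j^{-\sigma}$. So it suffices to show that every polynomial $F$ satisfies
$$\|F(r_1z_1,\dots,r_dz_d)\|_q\le C(r_1)\cdots C(r_d)\,\|F\|_p.\tag{3}$$
For $d=1$ this is the definition of $C$. For $d>1$, put $z'=(z_2,\dots,z_d)$, $G(z)=F(r_1z_1,z')$ and $K=C(r_2)\cdots C(r_d)$. Apply in turn the induction hypothesis, Minkowski's integral inequality with exponent $q/p$, and the case $d=1$. The left side of (3) is then at most
$$K\,\big\|\,\|G\|_{L^p(dz')}\big\|_{L^q(dz_1)}\le K\,\big\|\,\|G\|_{L^q(dz_1)}\big\|_{L^p(dz')}\le K\,C(r_1)\|F\|_p.\qquad\square$$

Let $y\le x$ be large and take $\sigma=A/\log y$, so that $y^{-\sigma}=\sqrt{p/q}$. By (2), the primes $\ell>y$ can be dropped from the product:
$$\log\mho(q,p,x)\le\frac{AL}{\log y}+\sum_{\ell\le y}\log C(\ell^{-\sigma}).\tag{4}$$
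The sum has at most $y$ terms. By (1), each of them satisfies
$$\log C(\ell^{-\sigma})\le\frac1p\log\frac2{1-2^{-\sigma}}=O(\log\log y).\tag{5}$$
Choosing $y=L/L_2^2$ gives the upper bound of Theorem 1:
$$\log\mho(q,p,x)\le\frac{AL}{L_2-2L_3}+O\Big(\frac{LL_3}{L_2^2}\Big)=\frac L{L_2}\Big(A+O\Big(\frac{L_3}{L_2}\Big)\Big).$$

## 3. The lower bound

Now put
$$y=LL_2,\qquad N=\pi(y),\qquad k=\Big\lfloor\frac L{\log y}\Big\rfloor,\qquad Q(s)=\sum_{\ell\le y}\ell^{-s}.$$
Then $Q^k$ has length at most $y^k\le x$. Also $k\sim L/L_2$, and $N\gg L$ by Chebyshev's estimate.

Let $1\le m\le N$ be an integer. By orthogonality, $\|Q\|_{2m}^{2m}$ counts the ordered pairs of $m$-tuples of primes up to $y$ that are rearrangements of each other. Each of the $N^m$ tuples has at most $m!$ rearrangements. At least $(N-m)^m$ tuples have distinct entries, and these have exactly $m!$ rearrangements. Hence
$$m!\,(N-m)^m\le\|Q\|_{2m}^{2m}\le m!\,N^m .$$

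Take $a=\lceil kp/2\rceil$ and $b=\lfloor kq/2\rfloor$. Both are $o(N)$, and $\log(b/a)=2A+O(1/k)$. By monotonicity of norms,
$$\frac{\|Q^k\|_q}{\|Q^k\|_p}=\Big(\frac{\|Q\|_{kq}}{\|Q\|_{kp}}\Big)^k\ge\Big(\frac{\|Q\|_{2b}}{\|Q\|_{2a}}\Big)^k\ge\Big(\frac{(b!)^{1/b}}{(a!)^{1/a}}\Big(1-\frac bN\Big)\Big)^{k/2}.$$
Comparison with an integral gives $\log m!=m\log m-m+O(\log m)$ for $m\ge2$. Therefore
$$\log\mho(q,p,x)\ge Ak-O\Big(\log k+\frac{k^2}N\Big)=\frac{AL}{L_2+L_3}-O\Big(\frac L{L_2^2}\Big).\tag{6}$$
This implies the lower bound of Theorem 1.

A reader who accepts Weissler's inequality, as [4] does, now has a complete proof.

## 4. Proof of Weissler's inequality

Let $f\neq0$ be a polynomial and let $0<r<1$. Normalize $f$ so that $\|f_r\|_q=1$. Let $u$ be the harmonic extension of $|f_r|^q$ from $\mathbb T$ to the unit disc. It is continuous on the closed disc and positive in the open disc, and $u(0)=1$. For $0\le t\le1$ write
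$$[v](t)=\int_{\mathbb T}v(\sqrt t\,z)\,dz,\qquad E(t)=[u\log u](t).$$
The entropy $E$ is continuous on $[0,1]$, and $E(0)=0$.

**Step 1: the entropy controls the norms.** Let $P_r$ denote convolution with the Poisson kernel, so that $P_ru(z)=u(rz)=:u_r(z)$. Subharmonicity gives $\log|f_r|\le P_r\log|f|$ on $\mathbb T$. Since $P_r$ is symmetric,
$$\frac{E(1)}q=\int_{\mathbb T}u\log|f_r|\le\int_{\mathbb T}u_r\log|f|=\frac{E(r^2)}p+\frac1p\int_{\mathbb T}u_r\log\frac{|f|^p}{u_r}.$$
By Jensen's inequality for the probability measure $u_r\,dz$, the last term is at most $\log\|f\|_p$. Thus
$$\log\frac{\|f_r\|_q}{\|f\|_p}\le\frac{E(r^2)}p-\frac{E(1)}q.\tag{7}$$

**Step 2: the entropy is convex.** Let $\partial,\bar\partial$ be the Wirtinger derivatives, so that $\partial\bar\partial=\Delta/4$. For $v$ smooth in the open disc, Green's formula reads
$$[v]'(t)=\frac1t\int_0^t[\partial\bar\partial v](s)\,ds\qquad(0<t<1).\tag{8}$$
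Because $u$ is positive and harmonic,
$$w:=\partial\bar\partial(u\log u)=\frac{|\partial u|^2}u=\sup_{c\in\mathbb C}\big(2\operatorname{Re}(c\,\partial u)-|c|^2u\big).$$
So the smooth function $w\ge0$ is a supremum of harmonic functions, and hence subharmonic. Its circle means $[w]$ are therefore nonnegative and nondecreasing. By (8), the same is true of $E'(t)=\frac1t\int_0^t[w]$. Thus $E$ is nonnegative and convex.

Since $E(0)=0$, convexity gives $E(r^2)\le r^2E(1)$. So the right side of (7) is at most $(r^2/p-1/q)E(1)$, which is at most $0$ when $r^2\le p/q$. This proves (2) and completes the proof of Theorem 1. $\square$

## 5. Complement: the second term

To prove Theorem 2, we show that $\log C(r)$ vanishes to second order at $r=\sqrt{p/q}$.

**Lemma.** *If $p/q\le\tau<1$, then*
$$\log C(\sqrt\tau)\le\frac{3q}{2(1-\tau)^3}\Big(\frac1p-\frac1{q\tau}\Big)^2 .$$

*Proof.* Keep the notation of Section 4, with $r^2=\tau$. Since $\partial u$ is holomorphic, at points where $w>0$ we have
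$$\partial\bar\partial w\ge w\,\partial\bar\partial\log w=-w\,\partial\bar\partial\log u=w^2/u .$$
The inequality $\partial\bar\partial w\ge w^2/u$ also holds where $w=0$, by subharmonicity. As $[u]=1$, the Cauchy–Schwarz inequality gives $[w^2/u]\ge[w]^2$. By (8) and Cauchy–Schwarz again,
$$[w]'(t)\ge\frac1t\int_0^t[w]^2\ge E'(t)^2 .$$

For $\tau\le t<1$, convexity gives $E'(t)\ge E(\tau)/\tau$. Since $(tE')'=[w]$, on this interval we have
$$(t^2E'')'=t\,[w]'\ge t\,(E')^2\ge E(\tau)^2 .$$
As $E''\ge0$, it follows that $E''(t)\ge t^2E''(t)\ge(t-\tau)E(\tau)^2$. Integrating twice from $\tau$ and using $E'(\tau)\ge E(\tau)/\tau$, we get
$$E(1)\ge\frac{E(\tau)}\tau+\frac{(1-\tau)^3}6E(\tau)^2 .$$
So the right side of (7) is at most
$$\Big(\frac1p-\frac1{q\tau}\Big)E(\tau)-\frac{(1-\tau)^3}{6q}E(\tau)^2 .$$
Maximizing this quadratic in $E(\tau)$ proves the lemma. $\square$

*Proof of Theorem 2.* We estimate the sum in (4) more carefully, still with $\sigma=A/\log y$. By (5), the primes $\ell\le\sqrt y$ contribute $O(\sqrt y\log\log y)$.

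For $\sqrt y<\ell\le y$, put $\tau=\ell^{-2\sigma}$. Then $p/q\le\tau\le\sqrt{p/q}$, and
$$0\le1-\frac p{q\tau}=1-(\ell/y)^{2\sigma}\le2\sigma\log(y/\ell).$$
The lemma gives $\log C(\ell^{-\sigma})\ll\sigma^2\log^2(y/\ell)$. By partial summation and Chebyshev's estimate,
$$\sum_{\sqrt y<\ell\le y}\log^2\frac y\ell\le2\int_{\sqrt y}^y\frac{\pi(t)}t\log\frac yt\,dt\ll\frac1{\log y}\int_0^y\log\frac yt\,dt=\frac y{\log y}.$$
Hence the whole sum in (4) is $O(y/\log^3y)$. Taking $y=LL_2$ and combining with (6), we obtain
$$\log\mho(q,p,x)=\frac{AL}{L_2+L_3}+O\Big(\frac L{L_2^2}\Big).$$
Expanding the denominator gives Theorem 2. $\square$
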